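# Defining relations for products of idempotent matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdos proved in 1967 that every singular matrix is a product of idempotent matrices. We determine the relations between such products. Over any division ring and for any rank $r$, every equality between two products of rank $r$ idempotents follows from those of the forms $e^2=e$ and $ef=gh$. We also give presentations for the endomorphism monoid of every independence algebra of finite rank, and for its ideals. The proofs adapt the covering-space method of Brittenham, Margolis and Meakin. As a by-product, we compute the maximal subgroups of the associated free idempotent generated semigroups in all ranks $r\le n-2$.

## 1. Introduction

### The problem and previous results

Every singular self-map of a finite set is a product of idempotents (Howie [14]). The same holds for singular matrices over a field (Erdos [9]) or a division ring (Laffey [15]). Fountain and Lewin [11] unified these results for endomorphisms of *independence algebras* of finite rank. This class includes sets, free group acts, vector spaces and affine spaces.

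These theorems give generators. The problem considered here is to find defining relations.

- East found them for singular transformations and singular partial transformations [7].
- Feng, Al-Aadhami, Dolinka, East and Gould [10] found them for singular endomorphisms of free group acts. They record that no general presentation is known for the endomorphism monoid of an arbitrary independence algebra.
- Ruškuc and Yayi [19] determined which ranks must occur in a presentation of an ideal of a transformation monoid.
- For full matrix monoids over fields there are presentations that use invertible generators [18]. Generating sets for automorphism groups of independence algebras appear in [5].

I know of no previous solution for singular matrices, the setting of Erdos's theorem.

### New results

We write formal products with dots. The *length* of a relation is the length of its longer side. Relations of length at most two are *quadratic*.

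**Theorem A.** *Let $D$ be a division ring, let $1\le r\le n-1$, and let $P$ be the set of idempotents of rank $r$ in $M_n(D)$. The semigroup of matrices of rank at most $r$ has the presentation*
$$\langle\, P \mid e\cdot e=e,\quad e\cdot f=g\cdot h\ \text{ whenever } ef=gh\,\rangle .$$

The case $r=n-1$ is the semigroup of all singular matrices.

**Theorem B.** *Let $A$ be an independence algebra of finite rank $n\ge2$. Let $P_r$ be its set of idempotent endomorphisms of rank $r$, and let $I_r$ be the semigroup of endomorphisms of rank at most $r$.*

1. *For $1\le r\le n-2$, the semigroup $I_r$ is presented by $P_r$ and the quadratic relations that hold in it.*
2. *The semigroup $I_{n-1}$ is presented by $P_{n-1}$ and the relations of length at most five that hold in it. No smaller bound works for all $A$.*
3. *Let $\Sigma$ be the set of automorphisms that fix some subalgebra of rank $n-2$ pointwise. Then $\operatorname{End}A$ has the monoid presentation*
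$$\langle\, \Sigma\cup P_{n-1}\mid \mathrm{id}=1,\quad a\cdot b=c\cdot d\ \text{ whenever } ab=cd\,\rangle .$$

For a semigroup with set of idempotents $E$, the *free idempotent generated semigroup* is
$$IG(E)=\langle E\mid e\cdot f=ef \text{ whenever } \{ef,fe\}\cap\{e,f\}\ne\emptyset\rangle .$$

**Theorem C.** *Let $A$ be as in Theorem B, let $E$ be the set of idempotents of $\operatorname{End}A$, and let $e\in E$ have rank $r$, with $1\le r\le n-2$. The maximal subgroup of $IG(E)$ at $e$ is isomorphic to $\operatorname{Aut}(\operatorname{im}e)$. For $M_n(D)$ it is $GL_r(D)$.*

Theorem C was known for sets [13], for free group acts [20], and for $r=1$ when $A$ has no constants [22]. For matrices it was known for $r=1$ [4] and for $r<n/3$ (Dolinka and Gray [6]). The higher ranks are listed as open in [8].

### Method

Brittenham, Margolis and Meakin [4] compute a maximal subgroup of $IG(E)$ by building a cover of the Graham–Houghton complex. Its edges are the pairs of matrices with $w^Tv=I$, and for rank one they show that its squares make it simply connected. They do not consider presentations of matrix semigroups.

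We use the same covering graph, but also fill longer cycles. Simple connectivity then says exactly that short relations account for all equalities of rank $r$ (Lemma 6). We prove simple connectivity using matroids (Sections 3–5). We then show that quadratic relations account for everything in lower rank (Section 6).

## 2. Independence algebras

Maps are composed from right to left. Matroids have finite rank but may be infinite.

An *independence algebra* is an algebra $A$ in which generation of subalgebras is the closure operator of a matroid, and every map from a basis to $A$ extends to an endomorphism [12]. So homomorphisms on a subalgebra can be prescribed freely on a basis of it. The rank of a homomorphism is the rank of its image. Throughout, $A$ has rank $n$, we fix $1\le r\le n-1$, and $P=P_r$.

The *defect* of a homomorphism $x$ on a subalgebra $U$ is $\operatorname{rk}U-\operatorname{rk}x(U)$. It cannot decrease when $U$ grows. It is zero exactly when $x$ is injective on $U$, because an inverse can then be prescribed on a basis. In particular, an element of $P$ maps each subalgebra of rank $r$ onto one of rank at least $2r-n$.

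**Lemma 1.** *Let $U,W$ be subalgebras and let $x:U\to A$ be a homomorphism.*

**(a)** *If $x$ is injective on a subalgebra $Z\subseteq U$, then $Z$ lies in a subalgebra $H\subseteq U$ that $x$ maps bijectively onto $x(U)$. Thus $(x|_H)^{-1}x$ is an idempotent with image $H$ and the same kernel as $x$.*

**(b)** *If $U\cap W\neq\emptyset$, then $\operatorname{rk}(U\cap W)\ge \operatorname{rk}U+\operatorname{rk}W-n$.*

**(c)** *If $u\ne v$ and $x(u)=x(v)$, then some endomorphism $t$ of $U$ of defect one satisfies $xt=x$ and $t(u)=t(v)$.*

**(d)** *Let $\varepsilon\in\operatorname{End}A$ be an idempotent of rank at least $2r-n$, and let $W\supseteq\operatorname{im}\varepsilon$ have rank $r$. Then there are $e_1,e_2\in P$ with $e_1e_2=\varepsilon$, $\operatorname{im}e_1=W$ and $e_2|_W=\varepsilon|_W$.*

*Proof.* (a) Extend a basis of $x(Z)$ to one of $x(U)$, and adjoin to $Z$ one preimage of each new element.

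(b) Take $c\in U\cap W$. Extend a basis of $W$ by elements $u_1,\dots,u_m\in U$ to a basis of $J=\langle U,W\rangle$. Let $t:J\to W$ fix $W$ and send each $u_j$ to $c$. It has defect $m$ on both $J$ and $\langle c,u_1,\dots,u_m\rangle$, hence on $U$. If $a\in U$ and $t(a)\notin U$, then $t$ has defect $m+1$ on $\langle U,t(a)\rangle\subseteq J$, which is impossible. So $t(U)\subseteq U\cap W$. Finally, $\operatorname{rk}t(U)=\operatorname{rk}U-m$ and $m\le n-\operatorname{rk}W$.

(c) By (a), choose an idempotent $\varepsilon$ on $U$ with the same kernel as $x$, and let $Z$ be its image. We may assume $u\notin Z$. If $v\notin\langle Z,u\rangle$, take a basis containing $u$ and $v$, send $v$ to $u$, and fix the rest. Otherwise take a basis containing $u$ and a basis of $Z$, send $u$ to $\varepsilon(u)$, and fix the rest. In the second case $t=\varepsilon$ on $\langle Z,u\rangle$, so $t(u)=t(v)$.

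(d) The rank hypothesis lets us partition a basis of $A$ as $S_0\sqcup S_1\sqcup S_2\sqcup S_3$, with $\langle S_0\rangle=\operatorname{im}\varepsilon$, $\langle S_0,S_1\rangle=W$ and $|S_2|=|S_1|$. Let $e_j$ fix $S_0\cup S_j$ and agree with $\varepsilon$ on the other basis elements. ∎

## 3. The exchange graph of a matroid

We use a standard lifting principle, a low-dimensional form of Quillen's fibre lemma. "Simply connected" includes connected, and "null" means null-homotopic.

**Lemma 2.** *Let $Y$ be a 2-complex and $\Delta$ a simply connected complex. Suppose the vertices of $Y$ are covered by disjoint simply connected subcomplexes, called fibres, one over each vertex of $\Delta$. Suppose every edge outside the fibres lies over an edge of $\Delta$, and that:*

1. *every edge of $\Delta$ has a lift, and the loop formed by any two of its lifts and paths in the two fibres is null;*
2. *the boundary of every 2-cell of $\Delta$ is the projection of a null loop.*

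*Then $Y$ is simply connected.*

*Proof.* Choose a base vertex in each fibre. By (1), each edge of $\Delta$ determines a unique homotopy class of paths between base vertices. By (2), this defines a homomorphism $\pi_1(\Delta)\to\pi_1(Y)$. It is onto, because every edge loop in $Y$ is made of lifts and paths in fibres. ∎

Let $M$ be a matroid of rank $n$, and let $0\le r\le n-1$. The vertices of the *exchange graph* $X_r(M)$ are the independent ordered $r$-tuples. An edge replaces one entry by an element outside the closure of the tuple.

We single out certain *basic cycles*. In the list below only the displayed coordinates vary, and they may occupy any positions.

If $r\le n-2$, the basic cycles are:

- **(C0)** the triangles $(x),(y),(z)$ and the squares $(x,y),(x',y),(x',y'),(x,y')$ whose entries, including the fixed ones, form an independent set of size $r+2$.

If $r=n-1$, they are the cycles of $X_r(M)$ of the following shapes:

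- **(C1)** cycles of length three or four in which only one coordinate varies;
- **(C2)** $(x,y),(z,y),(z,x),(y,x),(y,z),(x,z)$;
- **(C3)** $(x,c),(c',c),(y,c),(y,c'),(c,c'),(x,c')$;
- **(C4)** $(x,y,c),(c',y,c),(c',x,c),(y,x,c),(y,x,c'),(c,x,c'),(c,y,c'),(x,y,c')$.

**Proposition 3.** *The graph $X_r(M)$ is connected. It becomes simply connected when its basic cycles are filled.*

For a free matroid and $r\le n-2$, this follows from the connectivity of deleted products of a simplex [1].

*Proof.* We use induction on $r$. The case $r=0$ is trivial. If $(n,r)=(2,1)$, the graph is complete multipartite with at least two parts. Its induced cycles have length at most four, so (C1) suffices.

Now let $r\ge1$ and $n\ge3$. Let $\Delta$ be the simplicial complex of independent sets of $M$. For a finite matroid, $\Delta$ is shellable of dimension $n-1$, hence simply connected [2]. The infinite case follows by restricting to finite subsets that contain a basis.

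Project each tuple to its last entry. The fibre over $c$ is $X_{r-1}(M/c)$ with its basic cycles filled, and is simply connected by induction. The lifts of an edge $\{c,c'\}$ correspond to the independent $(r-1)$-tuples of $M/\{c,c'\}$. These exist because $r-1\le n-2$. We check the remaining conditions of Lemma 2.

Suppose $r\le n-2$. The lifts of $\{c,c'\}$ are the vertices of $X_{r-1}(M/\{c,c'\})$, which is connected by induction. Adjacent lifts are opposite sides of a square (C0). This gives (1). A triangle $\{c,c',c''\}$ lifts to a triangle (C0), since $M/\{c,c',c''\}$ has rank $n-3\ge r-1$. This gives (2).

Suppose $r=n-1$. The lifts of $\{c,c'\}$ are the ordered bases of $M/\{c,c'\}$. By basis exchange, any two are connected by changes of one entry and transpositions of two entries. The cycles (C3) and (C4) handle these two moves, giving (1). In (C2), the last coordinate runs once around the triangle $\{x,y,z\}$, giving (2). ∎

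## 4. The cover

Fix a subalgebra $B\subseteq A$ with basis $b_1,\dots,b_r$. A *frame* is an embedding $i:B\to A$. We identify it with the tuple $(ib_1,\dots,ib_r)$, so frames are the vertices of $X=X_r(A)$. A *coframe* is a surjective homomorphism $p:A\to B$.

Let $K$ be the bipartite graph in which a frame $i$ and a coframe $p$ are adjacent when $pi=\mathrm{id}_B$. In that case $ip\in P$. Let $K_\ell$ be the complex obtained by filling all cycles of length at most $2\ell$. For vector spaces, $K_2$ is the cover constructed in [4].

Call two frames *linked* if they have a common neighbour. All paths of length two between two linked frames are homotopic in $K_2$. So a sequence of consecutively linked frames determines a homotopy class in $K_\ell$, for each $\ell\ge2$. A closed sequence of length at most $\ell$ is null in $K_\ell$. A closed sequence whose frames all share a neighbour is null in $K_2$.

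Frames adjacent in $X$ are linked. Indeed, the union of their entries is independent, so some coframe sends every entry in position $j$ to $b_j$. For the same reason, the frames of a cycle (C0) share a neighbour. Conversely:

> $(*)$ Any two neighbours $i,i'$ of a coframe $p$ are joined by a path in $X$ consisting of neighbours of $p$.

To see this, change the entries of $i$ to those of $i'$ one at a time. The coframe $p$ maps each intermediate tuple to $(b_1,\dots,b_r)$. So the tuple is independent, and $p$ is injective on the subalgebra it generates. An entry that actually changes is replaced by another element with the same $p$-image, and this element must lie outside that subalgebra.

**Proposition 4.** *If $r\le n-2$, then $K_2$ is simply connected. If $r=n-1$ and $\ell\ge 2$, then $K_\ell$ is simply connected provided (C1)–(C4) are null in it. In particular this holds for $\ell\ge8$.*

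*Proof.* Every coframe has a neighbour, by Lemma 1(a). So $K$ is connected, and by $(*)$ the map $\pi_1(X)\to\pi_1(K_\ell)$ is onto. Apply Proposition 3. ∎

Until Section 7, *words* are words over $P$. We write $\bar w\in\operatorname{End}A$ for the value of a word $w$.

**Lemma 5.** *Suppose frames $a,a'$ have the same first $k$ entries, where $0\le k\le r$. Then $\bar s a=a'$ for some possibly empty word $s$ whose letters all fix those entries.*

*Proof.* Apply Proposition 3 to the contraction by those entries. This gives a path in $X$ from $a$ to $a'$ that leaves them unchanged. A step from $i$ to $i'$, with common neighbour $p$, is realised by the letter $i'p$. This letter fixes $\operatorname{im}i'$. ∎

**Lemma 6.** *Let $m\ge2$. The complex $K_{2m-1}$ is simply connected if and only if every equality of words whose value has rank $r$ follows from the valid relations of length at most $m$.*

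*Proof.* We use the correspondence between walks and products of idempotents that underlies [3, 17]. To a walk $p_1,i_1,p_2,i_2,\dots,p_k,i_k$ assign the word
$$(i_kp_k)\cdot\ldots\cdot(i_1p_1).$$
Its value is $i_kp_1$.

Every endomorphism of rank $r$ has the form $ip$. For fixed $p$ and $i$, the assignment is a bijection from walks from $p$ to $i$ onto words with value $ip$. Indeed, let $e_k\cdot\ldots\cdot e_1$ be such a word. The rank never drops below $r$, so $e_1$ has the same kernel as $p$, and $e_1=i_1p$ for a unique frame $i_1$. The rest of the walk is then forced, and is given by $i_j=e_ji_{j-1}$ and $p_j=i_j^{-1}e_j$.

Applying a relation of length at most $m$ replaces a subwalk by another with the same ends, both of length at most $2m-1$. This is a homotopy in $K_{2m-1}$.

Conversely, inserting or deleting a backtrack applies a relation $f\cdot e=e$ or $e\cdot f=e$. The boundary of a 2-cell splits into two walks $\alpha,\beta$ from a coframe to a frame, each of odd length at most $2m-1$. Replacing $\alpha$ by $\beta$ applies a relation of length at most $m$. These moves generate homotopy of walks. ∎

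## 5. For vector spaces, hexagons suffice

**Proposition 7.** *If $A=D^n$ is a right vector space and $r=n-1$, then $K_3$ is simply connected.*

*Proof.* All homotopies are in $K_3$. We write rank one maps $B\to A$ as $w\lambda$, where $w\in A$ and $\lambda$ is a linear form.

**Step 1.** *Distinct frames $i,j$ are linked exactly when $j-i$ has rank one and $\operatorname{im}i\ne\operatorname{im}j$.*

If $p$ is a common neighbour, then $j-i$ maps onto the line $\ker p$, which is not contained in $\operatorname{im}i$. Conversely, if $j=i+w\lambda$ and the images differ, then $w\notin\operatorname{im}i$. The coframe with $pi=\mathrm{id}$ and $pw=0$ is a common neighbour.

**Step 2.** *A closed walk is null if all its frames agree on a hyperplane of $B$. It is also null if all its coframes agree modulo a line of $B$.*

By Step 1, the frames with a given restriction to a hyperplane form a complete multipartite graph under linking. The parts correspond to the hyperplanes of $A$ containing a fixed subspace of codimension two, so there are at least three parts. The induced cycles are triangles, and quadrilaterals lying in two parts. Triangles are null in $K_3$, and such a quadrilateral is coned off by a vertex of a third part.

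The second assertion is the first one for the dual spaces, over the opposite division ring. Duality exchanges frames with coframes and preserves $K_3$.

Now call two frames *close* if their difference has rank at most one. Distinct close frames agree on a unique hyperplane $N$ of $B$. They are joined by a walk whose frames all agree on $N$, and by Step 2 this walk is unique up to homotopy. Hence every sequence of consecutively close frames determines a homotopy class. This extends the definition for linked frames.

**Step 3.** *A triangle of pairwise close frames is null.*

We may assume the frames are distinct, and write them as $i$, $i+v\lambda$, $i+v'\mu$. Since $v\lambda-v'\mu$ has rank one, either $\ker\lambda=\ker\mu$ or $vD=v'D$. Step 2 handles the first case. In the second we may take $v'=v$. If $v\notin\operatorname{im}i$, the three frames share a neighbour.

Suppose then that $v\in H=\operatorname{im}i$, so that all three frames have image $H$. Choose $w\notin H$, and let $\rho$ be the quotient map $A\to A/(vD+wD)$. Each side of the triangle goes from a frame $j$ to a frame $j+v\nu$. It is represented by the walk through the frame $j+w\nu$, using coframes with kernels $wD$ and $(w-v)D$.

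In the resulting closed walk, every frame $m$ satisfies $\rho m=\rho i$, and every coframe $p$ satisfies $\ker p\subseteq\ker\rho$. If $p$ is adjacent to $m$, then $mp-\mathrm{id}$ maps into $\ker p$. Therefore
$$\rho ip=\rho mp=\rho .$$
So all the coframes agree modulo the line $\ker(\rho i)=i^{-1}(vD)$, and Step 2 applies.

**Step 4.** *A quadrilateral $i,j,i',j'$ of consecutively close frames is null if their images are not all equal.*

We use the familiar device of connecting $j$ to $j'$ through frames close to both $i$ and $i'$. By Step 3 we may assume that neither diagonal pair is close.

Suppose that $\operatorname{im}i=\operatorname{im}i'\ne\operatorname{im}j$. Then the rank one maps $j-i$ and $j-i'$ induce the same nonzero map to $A/\operatorname{im}i$. They therefore have the same kernel, which makes $i$ and $i'$ close, a contradiction. So some diagonal pair has different images. After relabelling, $\operatorname{im}i\ne\operatorname{im}i'$.

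Let $L$ be the plane $\operatorname{im}(i'-i)$. It lies in neither $\operatorname{im}i$ nor $\operatorname{im}i'$. Consider the linear maps $m:B\to A$ for which $m-i$ and $i'-m$ both have rank one. They correspond bijectively to ordered pairs of distinct lines of $L$, by
$$m\longmapsto(\ell,\ell')=(\operatorname{im}(m-i),\ \operatorname{im}(i'-m)).$$
Join two such pairs if they agree in one coordinate. The corresponding maps then differ by a map of rank one. Since $L$ has at least three lines, this graph is connected.

Suppose $m(b)=0$ with $b\ne0$. Then $\ell=i(b)D$ and $\ell'=i'(b)D$, so $\ell=L\cap\operatorname{im}i$ and $\ell'=L\cap\operatorname{im}i'$. Thus at most one vertex of the graph fails to be a frame.

Deleting one vertex $(\ell,\ell')$ leaves the graph connected. Two of its neighbours are either adjacent or of the forms $(\ell,x)$ and $(y,\ell')$. If $x\neq y$, they are joined through $(y,x)$. If $x=y$, they are joined through $(\ell',x),(\ell',\ell),(x,\ell)$.

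So $j$ and $j'$ are joined by a path of consecutively close frames, each close to both $i$ and $i'$. This divides the quadrilateral into triangles, and Step 3 applies.

**Step 5.** *The cycles (C1)–(C4) are null.*

Step 2 handles (C1). For the others, note that two frames are close if they differ in one entry or by a transposition of two entries. Add the following chords:

- in (C2), join $(x,y)$ to $(y,x)$;
- in (C3), join $(x,c)$ to $(y,c)$, and $(x,c')$ to $(y,c')$;
- in (C4), join $(x,y,c)$ to $(y,x,c)$, and $(x,y,c')$ to $(y,x,c')$.

The pieces are triangles and quadrilaterals. Each quadrilateral contains an edge of $X$, whose ends have different images. So Steps 3 and 4 apply, and Proposition 4 finishes the proof. ∎

## 6. Lower ranks

In this section $\equiv$ is any congruence on nonempty words that preserves values and contains the valid quadratic relations.

**Lemma 8.** *If $f\in P$ and $f\bar w=\bar w$, then $f\cdot w\equiv w$.*

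*Proof.* We use induction on the length of $w$. Length one is a quadratic relation. So let $w=e\cdot v$ with $v$ nonempty. Put $V=\operatorname{im}\bar v$ and $W=\operatorname{im}f$, so that $\emptyset\ne e(V)\subseteq W$. By induction,
$$h\cdot v\equiv v\quad\text{for all } h\in P \text{ with } V\subseteq\operatorname{im}h. \tag{1}$$

We first adjust $e$. Extend a basis of $\operatorname{im}e$ by elements of $V$ to a basis of $J=\langle\operatorname{im}e,V\rangle$, and then to a basis of $A$. Call the added elements $y_1,\dots,y_{n-r}$. Let $e'\in P$ agree with $e$ on $J$ and send each $y_j\notin J$ into $e(V)$. Choose $h\in P$ with $V\subseteq\operatorname{im}h\subseteq J$. Then $eh=e'h$, so (1) gives $e\cdot v\equiv e'\cdot v$. Replacing $e$ by $e'$, we may assume that $e(y_j)\in W$ for every $j$.

Now the subalgebra $e^{-1}(W)$ contains $W\cap\operatorname{im}e$ and all the $y_j$. By Lemma 1(b), its rank is at least $(2r-n)+(n-r)=r$. Choose $H$ of rank $r$ with $V\subseteq H\subseteq e^{-1}(W)$, and put $Y=e(H)\subseteq W$.

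Extend a basis of $H$ by elements of $Y$ to a basis of $\langle H,Y\rangle$. Choose $h\in P$ with image $H$ that sends each added element to one of its $e$-preimages in $H$. Then $eh=e$ on $\langle H,Y\rangle$. So $eh$ has image $Y$ and fixes $Y$. It is therefore an idempotent, of rank at least $2r-n$.

By Lemma 1(d), $eh=e_1e_2$ with $\operatorname{im}e_1=W$. Hence $w\equiv e\cdot h\cdot v\equiv e_1\cdot e_2\cdot v$. Since $f\cdot e_1\equiv e_1$, the result follows. ∎

**Lemma 9.** *If $f\in P$ and $\bar wf=\bar w$, then $w\cdot f\equiv w$.*

*Proof.* Again we use induction, and length one is a quadratic relation. Let $w=v\cdot e$ with $v$ nonempty, and put $x=\bar v$. Thus $xef=xe$. Extend a basis of $\operatorname{im}f$ by $y_1,\dots,y_{n-r}$ to a basis of $A$.

We construct endomorphisms $q_j$ of rank $n-j$ with $xq_j=x$, for $0\le j\le n-r$. Let $q_0=\mathrm{id}$. The points $q_{j-1}e(y_j)$ and $q_{j-1}ef(y_j)$ have the same image under $x$. Lemma 1(c) gives an endomorphism $t_j$ of $\operatorname{im}q_{j-1}$, of defect one, that identifies them and satisfies $xt_j=x$. If the two points already coincide, apply Lemma 1(c) to any distinct pair with equal $x$-images. Such a pair exists because $\operatorname{rk}q_{j-1}>r\ge\operatorname{rk}x$. Put $q_j=t_jq_{j-1}$.

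The map $q=q_{n-r}$ has rank $r$ and satisfies $xq=x$ and $qef=qe$. By Lemma 1(a), choose $Z\subseteq\operatorname{im}e$ that $q$ maps bijectively onto $q(\operatorname{im}e)$. Then choose $h\in P$ with the same kernel as $q$ and with $Z\subseteq\operatorname{im}h$. We have $xh=x$, so $v\cdot h\equiv v$ by induction. Also, $\varepsilon=he$ is an idempotent with image $Z$, of rank at least $2r-n$, and $\varepsilon f=\varepsilon$.

In particular $f$ is injective on $Z$. Choose $f'\in P$ with the same kernel as $f$ and with image $W\supseteq Z$. By Lemma 1(d), some $e_2\in P$ agrees with $\varepsilon$ on $W$. Then $e_2f'=\varepsilon f'=\varepsilon=he$, so
$$w\equiv v\cdot h\cdot e\equiv v\cdot e_2\cdot f'.$$
Since $f'\cdot f\equiv f'$, the result follows. ∎

**Proposition 10.** *The set $P$ generates $I_r$. If $\equiv$ identifies any two words with the same value of rank $r$, then it identifies any two words with the same value.*

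*Proof.* Let $x$ have rank $k\le r$. Choose an idempotent $\varepsilon$ with the same kernel as $x$, and let $Z$ be its image. Choose $h\in P$ with $Z\subseteq\operatorname{im}h$. Choose a frame $a$ generating $\operatorname{im}h$ whose first entries $a_1,\dots,a_k$ form a basis of $Z$.

Extend $a_1,\dots,a_k$ to a basis of $A$. For each set of $n-r$ of the added elements, take the member of $P$ that agrees with $\varepsilon$ on that set and fixes the other basis elements. Let $z$ be the product of all these letters, in any order. Then $\bar z=\varepsilon$, and $xf=x$ for every letter $f$ of $z$.

By Lemma 5, some word $s$ takes $a$ to a frame beginning with $xa_1,\dots,xa_k$. Then $s\cdot z$ has value $x$. This proves generation, which is also known from [11].

*Claim.* If $u$ is a possibly empty word and $\bar u$ is injective on $Z$, then $u\cdot z\equiv u^*\cdot z$ for some word $u^*$ that ends in $h$ and has value of rank $r$.

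For empty $u$, take $u^*=h$ and use Lemma 8. Now let $u=e\cdot v$, with $v^*$ already constructed. The subalgebra $V=\bar v(Z)$ lies in $\operatorname{im}\overline{v^*}$, and $e$ is injective on it. By Lemma 1(a), $e$ is injective on some $H\supseteq V$ of rank $r$. By Lemma 5, some word $s$ whose letters fix $V$ maps $\operatorname{im}\overline{v^*}$ onto $H$. Put $u^*=e\cdot s\cdot v^*$. Its value has rank $r$, and Lemma 8 gives $s\cdot v^*\cdot z\equiv v^*\cdot z$. This proves the claim.

Now let $w_1,w_2$ both have value $x$. Lemma 9 and the claim give
$$w_j\equiv w_j\cdot z\equiv w_j^*\cdot z\qquad(j=1,2).$$
Both $\overline{w_1^*}a$ and $\overline{w_2^*}a$ are frames beginning with $xa_1,\dots,xa_k$. By Lemma 5, some word $s$ whose letters fix $\operatorname{im}x$ takes the first to the second. The words $s\cdot w_1^*$ and $w_2^*$ both end in $h$, and their values agree on $\operatorname{im}h$. So they have the same value, of rank $r$, and are equivalent by hypothesis. By Lemma 8,
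$$w_2\equiv w_2^*\cdot z\equiv s\cdot w_1^*\cdot z\equiv s\cdot w_1\equiv w_1.\qquad∎$$

**Proof of Theorems A, B(1) and B(2).** By Lemma 6 and Proposition 10, the relations of length at most $m$ present $I_r$ exactly when $K_{2m-1}$ is simply connected. Proposition 4 gives this for $m=2$ when $r\le n-2$, and for $m=5$ when $r=n-1$. Proposition 7 gives it for $m=2$ when $A$ is a vector space and $r=n-1$.

It remains to show that five is optimal. Let $A$ be a set with four elements, and let $r=3$. Then $K$ is the subdivision of the Cayley graph of $S_4$ for the involutions $a=(14)$, $b=(24)$, $c=(34)$. A cycle in this Cayley graph has even length, and each letter that occurs in it occurs at least twice. Up to symmetry, the candidates of length at most seven are $(ab)^2$, $(ab)^3$, $(abc)^2$ and $abacbc$. Only $(ab)^3$ is trivial in $S_4$. So $\pi_1(K_7)$ is the kernel of
$$\langle a,b,c\mid a^2,b^2,c^2,(ab)^3,(bc)^3,(ac)^3\rangle\longrightarrow S_4 .$$
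The left side is the infinite Coxeter group of type $\tilde A_2$. Hence $K_7$ is not simply connected, and length four does not suffice. ∎

## 7. The full endomorphism monoid

We prove Theorem B(3). Let $r=n-1$, and let $\equiv$ denote equality in the presented monoid $N$. The set $\Sigma$ is closed under inverses and conjugation. It therefore generates a subgroup $G$ of $N$, in which $g\cdot k\cdot g^{-1}\equiv gkg^{-1}$ for $g,k\in\Sigma$.

**Lemma 11.** *Evaluation is an isomorphism $G\to\operatorname{Aut}A$.*

*Proof.* Form a complex $Y$ whose vertices are the ordered bases of $A$. An edge changes one entry or transposes two entries. Fill two kinds of loops:

- loops in which only two given coordinates vary;
- squares $a,b,b\tau,a\tau$, where $a,b$ are adjacent and $\tau$ transposes two positions.

The *basis graph* of a matroid joins two unordered bases if they differ in one element. By Maurer's homotopy theorem [16], it becomes simply connected when its triangles and induced quadrilaterals are filled. The infinite case again follows by restriction to finite subsets. The bases in each such triangle or quadrilateral have at least $n-2$ elements in common.

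Project $Y$ to this complex by forgetting the order. Each fibre is the Cayley graph of $S_n$ for the set of all transpositions. The squares make it simply connected, because $S_n$ is presented by the involution and conjugation relations among transpositions. The squares also give condition (1) of Lemma 2. The loops of the first kind give condition (2). So $Y$ is simply connected.

Label the edge from $a$ to $b$ by the automorphism taking $a$ to $b$. This label lies in $\Sigma$. Multiply labels along paths, from right to left, in $G$. Along a path in which only two coordinates vary, all labels lie in a subgroup contained in $\Sigma$. Their product is then equivalent to the single letter given by its value. Hence loops of the first kind have product $1$. The squares also have product $1$, by quadratic relations. So the product along a path from $a$ to $b$ is a well-defined element $\theta(a,b)\in G$.

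Let $g\in\Sigma$, and choose $a$ such that $g$ fixes $n-2$ of its entries. Then $a$ and $ga$ are joined by a path that varies only the other two, so $\theta(a,ga)=g$. Translating a path by $g$ conjugates its labels by $g$. Hence, for any $b$,
$$\theta(b,gb)=\theta(ga,gb)\,\theta(a,ga)\,\theta(b,a)=g\,\theta(a,b)\,g^{-1}\,g\,\theta(b,a)=g .$$
Thus every word $w$ over $\Sigma$ equals $\theta(b,\bar wb)$, which depends only on $\bar w$. Evaluation is onto because $Y$ is connected. ∎

We now identify $G$ with $\operatorname{Aut}A$, and establish two facts for $h\in P$.

**(i)** *If $g,g'\in G$ and $gh=g'h$, then $g\cdot h\equiv g'\cdot h$.*

Indeed, $k=g^{-1}g'$ fixes $\operatorname{im}h$. So $k\in\Sigma$ and $k\cdot h\equiv h$.

**(ii)** *A word over $P$ that ends in $h$ and has value of rank $n-1$ lies in $G\cdot h$.*

By iteration it suffices to treat a word $f\cdot h$. Choose a frame $i$ with image $\operatorname{im}h$. The coframe $p=(fi)^{-1}f$ is adjacent to both $i$ and $fi$. By $(*)$, there is a path $i=i_0,\dots,i_m=fi$ in $X$ through neighbours of $p$. If $m=0$, then $f\cdot h\equiv h$. Otherwise put $f_0=h$, and $f_j=i_jp$ for $j\ge1$. The letters $f_1,\dots,f_m=f$ have the same kernel, so $f\equiv f_m\cdot\ldots\cdot f_1$.

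The entries of $i_{j-1}$ and $i_j$ together form a basis of $A$. Let $\sigma_j\in\Sigma$ transpose the two exchanged elements and fix the others. Then $f_jf_{j-1}=\sigma_jf_{j-1}$. Applying these quadratic relations from the left gives $f\cdot h\equiv\sigma_m\cdot\ldots\cdot\sigma_1\cdot h$, which proves (ii).

Consider two words over $P$ with the same value of rank $n-1$. Their last letters $h,h'$ have the same kernel, so $h'\equiv h'\cdot h$. We may therefore assume that both end in $h$. By (i) and (ii), they are equivalent. Proposition 10 now shows that any two words over $P$ with the same value are equivalent.

Finally, let $g\in\Sigma$ and $h\in P$. Some word over $P$ ending in $h$ has value $gh$, and by (i) and (ii) it is equivalent to $g\cdot h$. Also $h\cdot g\equiv g\cdot(g^{-1}hg)$. So every word containing a letter of $P$ is equivalent to a word over $P$. Together with Lemma 11, this shows that $N\to\operatorname{End}A$ is bijective. ∎

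## 8. Free idempotent generated semigroups

The monoid $\operatorname{End}A$ is regular [12]. Its *Graham–Houghton complex* has a vertex for each image and each kernel of an idempotent. It has an edge for each idempotent, joining its image to its kernel.

The 2-cells are the *singular squares*. A 4-cycle of idempotents $e,f,g,h$ is singular if, up to the symmetries of the square and left–right duality, some idempotent $t$ satisfies
$$te=e,\qquad th=h,\qquad et=f,\qquad ht=g .$$
We use two known facts. The maximal subgroup of $IG(E)$ at $e$ is the fundamental group of the component containing $e$ [3]. Every singular square is a rectangular band ([17]; see [4, Lemma 2.1]).

**Proof of Theorem C.** The group $\operatorname{Aut}B$ acts freely on $K$, by $i\mapsto i\gamma^{-1}$ and $p\mapsto \gamma p$. The orbits of frames, coframes and edges correspond to the images, kernels and idempotents of rank $r$. So $K$ is a regular cover of the rank $r$ component of the Graham–Houghton graph, with deck group $\operatorname{Aut}B$. We check that the 4-cycles of $K$ are exactly the lifts of singular squares.

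Let $p,i,p',i'$ be a 4-cycle. Distinct neighbours of a vertex lie in distinct orbits, so it projects to the 4-cycle
$$e=ip,\qquad f=ip',\qquad g=i'p',\qquad h=i'p .$$
The maps $p$ and $p'$ agree on $C=\langle\operatorname{im}i,\operatorname{im}i'\rangle$. Extend a basis of $C$ to one of $A$. Let $t$ fix $C$ and send each added element $y$ to $ip'(y)$. Then $t$ is idempotent, $ti=i$, $ti'=i'$ and $pt=p'$. So the square is singular.

Conversely, lift three sides of a singular square to a walk $p,i,p',i'$. In a rectangular band, the fourth idempotent is $(i'p')(ip)=i'p$. Its idempotence gives $pi'=\mathrm{id}$, so the lift closes up.

Thus $K_2$ covers the component, with deck group $\operatorname{Aut}B$. For $r\le n-2$ it is simply connected, by Proposition 4. The fundamental group of the component is therefore $\operatorname{Aut}B\cong\operatorname{Aut}(\operatorname{im}e)$. ∎

**Corollary.** *If $A$ is finite, then $IG(E)$ has decidable word problem. In particular this holds for the idempotents of $M_n(\mathbb F_q)$, for all $n$ and $q$.*

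*Proof.* Yang, Dolinka and Gould [21] proved decidability for every finite biordered set whose maximal subgroups in non-maximal $\mathcal D$-classes are finite. Apply this to $E\setminus\{1\}$, whose maximal class has rank $n-1$. The groups in ranks $1,\dots,n-2$ are finite by Theorem C. The rank $0$ component, if present, has only one image, so it is a tree and its group is trivial. Finally, $IG(E)$ is $IG(E\setminus\{1\})$ with an identity adjoined. ∎
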